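\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathcal{M}_{1,1}^{5,2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Two-Torsion and Catanese's Surfaces\\ with $p_g=q=1$ and $K^2=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ling: Catanese's surfaces with $p_g=q=1$, $K^2=5$ and Albanese fibres of genus 2 fill up an irreducible and connected component, of dimension 3, of the moduli space.

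We show that a minimal surface with these invariants is one of Catanese's surfaces exactly when $\dim H^1(S,\ZZ/2)\geq 5$. This condition is topological, so it is both open and closed.
\end{abstract}

\section{Introduction}

The Albanese map of a minimal surface of general type with $p_g=q=1$ is a fibration onto an elliptic curve. When the fibres have genus $g=2$, Xiao \cite{Xiao85} proved that $K^2\leq 6$. The moduli space is known for $K^2=2$ (Catanese \cite{Cat81}, Horikawa \cite{Hor81}) and for $K^2=3$ (Catanese--Ciliberto \cite{CC91}, Catanese--Pignatelli \cite{CP06}), and Pignatelli \cite{Pig09} described eight of its irreducible components for $K^2=4$.

For $K^2=5$, Catanese (\cite{Cat99} Example 8) obtained examples as bidouble covers of the plane. Ling located them in the Gieseker moduli space $\MM$ of surfaces with $p_g=q=1$, $K^2=5$, $g=2$.

\begin{theorem}[\cite{Ling} Theorem 1.1]\label{main}
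Catanese's surfaces form a connected component of $\MM$. This component is irreducible and has dimension $3$.
\end{theorem}

The proof in \cite{Ling}, which is the only one we know of, has three parts. A computation of $h^1(T_S)$ with logarithmic forms shows that the closure of the family is an irreducible component. The structure theorem for genus 2 fibrations of \cite{CP06} and a study of limits of vector bundles show that the family is closed. A study of the deformations of a branch curve shows that it is open. We replace all three by a statement about a single surface.

\begin{theorem}\label{top}
Let $S$ be a minimal surface of general type with $p_g=q=1$, $K^2=5$ and $g=2$. Then $S$ is one of Catanese's surfaces if and only if $\dim H^1(S,\ZZ/2)\geq 5$.
\end{theorem}

Here is the idea of the proof. Let $f$ be the Albanese fibration. A 2-torsion line bundle $\eta$ that is nontrivial on the general fibre gives a line bundle $f_*(\omega_S\otimes\eta)$ of degree at least 1. Its square maps to $f_*\omega_S^{\otimes2}$, which has rank 3 and degree at most 6. The hypothesis provides seven such maps, and comparing degrees shows that $f_*\omega_S^{\otimes 2}$ is a sum of three copies of one line bundle. We get a morphism $S\to\PP^2$ branched along seven lines. The Hurwitz formula shows that the rest of the branch curve is a conic, and this is Catanese's configuration.

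The description of the examples on the quintic Del Pezzo surface, the comparison of Catanese's two cases and the dimension count are taken from \cite{Ling} Section 2. We prove them again in Section 2. The use of torsion twists of $\omega_S$ goes back to Miyaoka \cite{Miy77} and Reid \cite{Reid78}; in particular, it produces the seven branch lines of a Campedelli surface with torsion $(\ZZ/2)^3$. The link between 2-torsion and the branch curve of a hyperelliptic fibration appears in Xiao \cite{Xiao91}. Our strategy also has a precedent in the primary Burniat surfaces. Mendes Lopes--Pardini \cite{MLP01} recognized them by a map of degree 4 onto a Del Pezzo surface, and Bauer--Catanese \cite{BC11} used a topological characterization to simplify the proof that they form a connected component.

Two further results of \cite{Ling}, the equality $h^1(T_S)=3$ for a general member and a theorem on surfaces with $K^2=3$, are not part of Theorem \ref{main}. We neither use nor reprove them.

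\vspace{2ex}
\noindent\textbf{Notation and conventions.}
The ground field is $\CC$. For a minimal surface $S$ of general type with $p_g=q=1$, we write $S'$ for the canonical model, $f:S\to B$ for the Albanese fibration, $F_t$ for the fibre over $t\in B$ and $F$ for its numerical class. Linear and numerical equivalence are written $\equiv$ and $\sim$. A plane curve and a form defining it have the same name.

A nonzero rational function on a normal variety is \emph{even} if it has even order along every prime divisor. On a smooth projective variety $Z$, the group of even functions modulo squares is isomorphic to $\Pic(Z)[2]\cong H^1(Z,\ZZ/2)$.

Apart from textbook material, we use two general facts on minimal surfaces of general type.
\begin{itemize}
\item[(A)] One has $h^0(2K_S)=K_S^2+\chi(\OO_S)$, and $|2K_S|$ has no base points if $K_S^2\geq5$ (\cite{Bom73}; see \cite{BHPV} Chapter VII, Section 5).
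\item[(B)] Two such surfaces in the same connected component of the Gieseker moduli space are deformation equivalent (see \cite{Cat15} Theorem 167). By Ehresmann's theorem they are diffeomorphic.
\end{itemize}

\section{Catanese's surfaces and their 2-torsion}

In this section, we recall the construction, count its moduli and prove the ``only if'' part of Theorem \ref{top}.

Fix four points $P_1,\dots,P_4\in\PP^2$, no three on a line, and let $l_{ij}$ be the line $P_iP_j$. The points $l_{12}\cap l_{34}$, $l_{13}\cap l_{24}$, $l_{23}\cap l_{14}$ are the \emph{diagonal points}. Let $X$ be the blow-up of $\PP^2$ at the $P_i$, with exceptional curves $E_i$. Let $L$ be the pull-back of a line and $L_{ij}$ the strict transform of $l_{ij}$.

The pencil of conics through the $P_i$ gives a fibration $\gamma:X\to\PP^1$ with fibre class $\Gamma\equiv2L-\sum E_i$, and $X\subset\PP^2\times\PP^1$ is the graph of this pencil. All fibres of $\gamma$ are reduced. The singular ones are $L_{12}+L_{34}$, $L_{13}+L_{24}$ and $L_{23}+L_{14}$. The divisor $-K_X\equiv L+\Gamma$ is ample, and $K_X^2=5$.

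Let $\kappa$ be a smooth conic through the four points and $c$ a line through none of them. Denote their strict transforms by $Q$ and $C$, and put
\[
a=l_{14}\,l_{24}\,l_{34},\qquad b=l_{12}\,l_{13}\,l_{23}\,\kappa .
\]
The bidouble cover of the plane with branch curves $a,b,c$ has function field
\begin{equation}\label{field}
\CC(X)\Big(\sqrt{a/c^3},\ \sqrt{b/c^5}\Big).
\end{equation}
Let $\pi:\Sigma=\Sigma(\kappa,c)\to X$ be the normalization of $X$ in this field. On $X$, the functions $a/c^3$ and $b/c^5$ have odd order exactly along $D_1+D_3$ and $D_2+D_3$ respectively, where
\[
D_1=L_{14}+L_{24}+L_{34},\quad D_2=L_{12}+L_{13}+L_{23}+Q,\quad D_3=C+\textstyle\sum_{i=1}^4E_i .
\]
So $\pi$ is the bidouble cover with branch divisors $D_1,D_2,D_3$. Each $D_i$ is smooth, $D_1+D_2$ is a sum of four fibres of $\gamma$, and
\begin{equation}\label{D}
D:=D_1+D_2+D_3\equiv 4\Gamma+L+\textstyle\sum E_i\equiv-3K_X .
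\end{equation}

\begin{defn}
The pair $(\kappa,c)$ is \emph{admissible} if $c$ contains no diagonal point, that is, if $c$ misses $a\cap b$. \emph{Catanese's surfaces} are the minimal resolutions of the surfaces $\Sigma(\kappa,c)$ with $(\kappa,c)$ admissible. We denote this family by $M$.
\end{defn}

\begin{remark}
This is case II of \cite{Cat99} Example 8, as recalled in \cite{Ling} Section 2. In case I the branch curves are $a$, $b'=l_{12}l_{13}l_{23}\kappa'$ and $c'$. Here $\kappa'$ is a smooth conic through $P_1,P_2,P_3$ but not $P_4$, the line $c'$ contains $P_4$, and the $P_i$ are ordinary quadruple points of $ab'c'$.

The two cases give the same surfaces. Take $P_1,P_2,P_3$ as coordinate points and $P_4=(1:1:1)$. The substitution $(x,y,z)\mapsto(yz,xz,xy)$ turns $c'$ into a conic $\kappa$ through the four points, and $\kappa'$ into $xyz\cdot c$ for a line $c$ through none of them. The point $P_4$ is ordinary if and only if $\kappa$ is smooth, and $P_1,P_2,P_3$ are ordinary if and only if $c$ misses the diagonal points. Modulo squares, $a/c'^3$ and $b'/c'^5$ become $ab/c^8$ and $b/c^5$, whose square roots generate the field \eqref{field}.
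\end{remark}

\begin{lemma}\label{local}
The surface $\Sigma(\kappa,c)$ has at most rational double points if and only if $(\kappa,c)$ is admissible. In that case, the pull-back of each component of $D$ is twice a Cartier divisor.
\end{lemma}

\begin{proof}
Let $\delta_i$ be a local analytic equation of $D_i$ at a point $p\in X$. Over a neighbourhood of $p$, the surface $\Sigma$ is the quotient of $\{z_i^2=\delta_i,\ i=1,2,3\}$ by $z\mapsto-z$.

Suppose that $p\notin D_k$ for some $k$. Then this quotient is $\{z_i^2=\delta_i,\ z_j^2=\delta_j\}$, where $\{i,j,k\}=\{1,2,3\}$, and $\delta_1,\delta_2,\delta_3$ are all squares on it. It is smooth unless $D_i$ and $D_j$ are tangent at $p$. The only possible tangency is a simple one between $C$ and $Q$, and it gives the node $z_2^2-z_3^2=x^2$.

Suppose that $p\in D_1\cap D_2\cap D_3$. This means that $p$ is a diagonal point lying on $c$. We may take $\delta_1,\delta_2,\delta_3$ to be $x,y,x+y$. Then $\Sigma$ is locally $\{z_1^2+z_2^2=z_3^2\}/\pm1$. This is the cone over the rational normal quartic, which is not a rational double point.
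\end{proof}

\begin{lemma}\label{dim}
Every $S\in M$ is a minimal surface of general type with $p_g=q=1$, $K^2=5$, $g=2$ and canonical model $\Sigma$. The image $\M$ of $M$ in $\MM$ is irreducible of dimension $3$.
\end{lemma}

\begin{proof}
The standard formulae for bidouble covers (\cite{Cat84} Section 2, \cite{Cat99}) read
\[
2K_\Sigma\equiv\pi^*(2K_X+D),\qquad \pi_*\OO_\Sigma=\OO_X\oplus\textstyle\bigoplus_{i=1}^3\OO_X(-L_i),
\]
where $2L_i\equiv D-D_i$. By \eqref{D}, $2K_\Sigma\equiv-\pi^*K_X$. Hence $\Sigma$ is a canonical model with $K^2=5$.

We have $L_1\equiv3L-E_1-E_2-E_3$, $L_2\equiv2L-E_4$ and $L_3\equiv2\Gamma$. The classes $K_X+L_i$ are $E_4$, $-L+E_1+E_2+E_3$ and $L-\sum E_i$. Therefore
\[
p_g=1+0+0=1,\qquad \chi=4+\tfrac12\textstyle\sum L_i(K_X+L_i)=4+\tfrac12(0-2-4)=1,
\]
and $q=1$. Since $D_1+D_2$ is a sum of four fibres, $\gamma\circ\pi$ factors through the elliptic double cover of $\PP^1$ branched at the four corresponding points. The general fibre of $\Sigma$ over this elliptic curve is a double cover of a conic with $D_3\Gamma=6$ branch points. So this is the Albanese fibration, and $g=2$.

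Scale $\kappa$ by its value at a diagonal point and $c$ by its value at $P_4$. The admissible pairs then form a nonempty open set $T\subset\mathbb A^1\times\mathbb A^2$. The covers $\Sigma(\kappa,c)$ form a flat family over $T$, which gives a morphism $T\to\MM$ with image $\M$. Since $\Aut(S')$ and $\Aut(X)$ are finite, a given $S'$ admits only finitely many Galois covering maps to $X$. Each of them determines $D$, and $Q,C$ are the components of $D$ with self-intersection $0,1$. So the morphism has finite fibres.
\end{proof}

\begin{pro}\label{easy}
If $S\in M$, then $\dim H^1(S,\ZZ/2)\geq5$.
\end{pro}

\begin{proof}
The six functions $l_{ij}/c$ and the function $\kappa/c^2$ generate a subgroup $(\ZZ/2)^7$ of $\CC(X)^*/\CC(X)^{*2}$. Their divisors on $X$ are supported on $D$, so they become even on $S$ by Lemma \ref{local}. By Kummer theory, exactly four classes of $\CC(X)^*/\CC(X)^{*2}$ become squares in the field \eqref{field}. Hence $\Pic(S)$ contains $(\ZZ/2)^5$.
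\end{proof}

\section{From 2-torsion to a cover of the Del Pezzo surface}

In this section, $S$ is any minimal surface of general type satisfying the following condition:
\[
(\ast)\qquad p_g=q=1,\quad K^2=5,\quad g=2,\quad \dim H^1(S,\ZZ/2)\geq5 .
\]
We show that $S'$ is a cover of degree 4 of $X$, branched along a divisor $D$ as in Section 2. No assumption is made on the singular fibres of $f$.

Fix a disc $\Delta\subset B$ over which $f$ is smooth. The Weierstrass points of the curves $F_t$, $t\in\Delta$, form six holomorphic sections $w_1(t),\dots,w_6(t)$. Put
\[
I=\{12,\,13,\,23,\,14,\,24,\,34,\,56\}.
\]

\begin{lemma}\label{torsion}
After renumbering the $w_i$, there is for each $ij\in I$ a line bundle $\eta_{ij}\in\Pic(S)[2]$ whose restriction to $F_t$ is $\OO_{F_t}(w_i(t)-w_j(t))$ for all $t\in\Delta$.
\end{lemma}

\begin{proof}
The nonzero elements of $\Pic(F_t)[2]\cong(\ZZ/2)^4$ are the fifteen classes $w_i-w_j$, $i<j$. With this labelling, the restriction map $\rho:\Pic(S)[2]\to\Pic(F_t)[2]$ is independent of $t\in\Delta$, by continuity.

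Let $\eta\in\ker\rho$. Then $f_*\eta\neq0$, so $\eta\cong\OO_S(Z)$ for a divisor $Z$ supported on fibres. Since $Z^2=0$, Zariski's lemma shows that $Z$ is a rational combination of whole fibres. There are no multiple fibres: if $mF'$ is a fibre, then $K_SF'=2/m$ is even by adjunction. So the combination is integral, and $\eta$ comes from $B$. As $f^*$ is injective on $\Pic(B)$, we get $|\ker\rho|\leq4$. By $(\ast)$, the image of $\rho$ contains a subgroup of order 8.

We have $(w_1-w_2)+(w_3-w_4)\equiv w_5-w_6$, and likewise for any permutation of the indices. Hence $0$ and the seven classes $w_i-w_j$, $ij\in I$, form a subgroup. Replacing $56$ by the other pairs, we obtain fifteen distinct subgroups of order 8 in all. Since $(\ZZ/2)^4$ has exactly fifteen such subgroups, the lemma follows.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lines}
There are a morphism $\varphi:S\to\PP^2$ and a line $c$ through none of the $P_i$ such that:
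\begin{itemize}
\item[(i)] the pull-back $H$ of a line satisfies $H\sim2K_S-2F$;
\item[(ii)] for $t\in\Delta$, the curve $\varphi(F_t)$ is a smooth conic through $P_1,\dots,P_4$;
\item[(iii)] $\varphi^*c$ and the six divisors $\varphi^*l_{ij}$ have even coefficients.
\end{itemize}
\end{lemma}

\begin{proof}
The bundle $V:=f_*\omega_S^{\otimes2}$ has rank 3, and its fibre at $t\in\Delta$ is $H^0(2K_{F_t})$. By Riemann--Roch on the elliptic curve $B$ and by (A),
\begin{equation}\label{degV}
\deg V=\chi(V)\leq h^0(2K_S)=6 .
\end{equation}

Let $ij\in I$. For $t\in\Delta$ we have $K_{F_t}\equiv2w_j$, so $\omega_S\otimes\eta_{ij}$ restricts to $\OO_{F_t}(w_i+w_j)$, which has $h^0=1$ and $h^1=0$. Hence $N_{ij}:=f_*(\omega_S\otimes\eta_{ij})$ is a line bundle and $R^1f_*(\omega_S\otimes\eta_{ij})$ is a torsion sheaf. The Leray spectral sequence gives
\begin{equation}\label{degN}
\deg N_{ij}=\chi(N_{ij})\geq\chi(\omega_S\otimes\eta_{ij})=\chi(\OO_S)=1 .
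\end{equation}
The natural map $f^*N_{ij}\to\omega_S\otimes\eta_{ij}$ vanishes along an effective divisor $Z_{ij}$, which cuts out $w_i+w_j$ on $F_t$. Squaring this map gives
\[
s_{ij}:N_{ij}^{\otimes2}\longrightarrow V .
\]
The bicanonical map of $F_t$ is a double cover of a smooth conic, and it sends the $w_i$ to six distinct points $p_i$. The image of $s_{ij}$ at $t$ is spanned by the section with divisor $2w_i+2w_j$. This is the equation of the chord $p_ip_j$.

The chords $p_1p_2$, $p_1p_3$, $p_2p_3$ form a triangle. So the map of sheaves
\[
(s_{12},s_{13},s_{23}):\ N_{12}^{\otimes2}\oplus N_{13}^{\otimes2}\oplus N_{23}^{\otimes2}\longrightarrow V
\]
is injective. By \eqref{degV} and \eqref{degN} it is an isomorphism, and each summand has degree 2. The chord $p_5p_6$ contains no vertex of the triangle, so all three components of $s_{56}$ are nonzero. A nonzero map from a line bundle of degree at least 2 to one of degree 2 is an isomorphism. Therefore
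\[
V\cong N^{\oplus3},\qquad N:=N_{56}^{\otimes2},\qquad \deg N=2 .
\]
Applying the same remark to a nonzero component of $s_{ij}$, we get $N_{ij}^{\otimes2}\cong N$ for every $ij\in I$.

Define $H$ by $\OO_S(H)=\omega_S^{\otimes2}\otimes f^*N^{-1}$. Then $f_*\OO_S(H)\cong\OO_B^{\oplus3}$, so $h^0(H)=3$ and $H^0(2K_S)=H^0(H)\otimes H^0(N)$. By (A), $|H|$ has no base points. It defines a morphism $\varphi:S\to\PP^2$ which satisfies (i) and restricts to the bicanonical map on each $F_t$, $t\in\Delta$.

For $ij\in I$ we have $2Z_{ij}\in|H|$. So $2Z_{ij}$ is the pull-back of a fixed line, and this line is the chord $p_ip_j$ for every $t\in\Delta$. Each of $p_1,\dots,p_4$ is the intersection of two such lines, so it does not depend on $t$. These four points lie on a smooth conic, and after a projectivity they are $P_1,\dots,P_4$. Taking for $c$ the chord $p_5p_6$, we obtain (ii) and (iii).
\end{proof}

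\begin{lemma}\label{cover}
The map $\varphi$ induces a finite morphism $\pi:S'\to X$ of degree $4$ with $2K_{S'}\sim-\pi^*K_X$. Moreover $\gamma\circ\pi=h\circ f$ for a double cover $h:B\to\PP^1$.
\end{lemma}

\begin{proof}
Since $K_SF=2$, we have $H^2=20-16=4$ and $HF=4$. Thus $\varphi$ is surjective of degree 4. By Lemma \ref{lines}(ii), its composition with the pencil of conics is a rational function that is constant on infinitely many fibres of $f$. So it equals $h\circ f$ for a morphism $h:B\to\PP^1$. We obtain a morphism of degree 4
\[
\pi=(\varphi,\,h\circ f):S\longrightarrow X\subset\PP^2\times\PP^1 .
\]
From $\pi^*\Gamma\sim(\deg h)F$ we get $4\deg h=\pi^*L\cdot\pi^*\Gamma=4\,L\Gamma=8$. Hence $\deg h=2$ and
\[
-\pi^*K_X\equiv\pi^*(L+\Gamma)\sim H+2F\sim2K_S .
\]
As $-K_X$ is ample, $\pi$ contracts exactly the curves on which $K_S$ has degree zero. So it descends to a finite morphism on $S'$. These curves are rational, so $f$ descends too.
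\end{proof}

\begin{pro}\label{branch}
There is a smooth conic $\kappa$ through the $P_i$ with the following property. Let $D=D_1+D_2+D_3$ be the divisor attached to $(\kappa,c)$ in Section 2. Then $\pi$ has ramification index $2$ along every curve over $D$, and index $1$ along every other curve. The fibres of $\gamma$ over the branch points of $h$ add up to $D_1+D_2$.
\end{pro}

\begin{proof}
The map $h$ has four branch points, while $\gamma$ has three singular fibres. Let $Q$ be a smooth fibre over a branch point, and let $\kappa$ be the corresponding conic.

For an irreducible curve $Z\subset S'$, let $e_Z$ be the ramification index of $\pi$ along $Z$. If $\pi(Z)\subset D$, then $e_Z$ is even. Over $Q$ this holds because $h$ is branched. Over the other components it follows from Lemma \ref{lines}(iii), since the total transforms $C$ and $L_{ij}+E_i+E_j$ of $c$ and $l_{ij}$ are reduced. Let $R=\sum(e_Z-1)Z$ be the ramification divisor. Then
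\[
2R-\pi^*D=\sum_{\pi(Z)\subset D}(e_Z-2)Z+\sum_{\pi(Z)\not\subset D}2(e_Z-1)Z
\]
is effective. On the other hand, the Hurwitz formula, \eqref{D} and Lemma \ref{cover} give
\[
2R-\pi^*D\equiv2K_{S'}-2\pi^*K_X+3\pi^*K_X\sim0 .
\]
So $2R-\pi^*D=0$, which is the assertion on the ramification indices.

The four fibres of $\gamma$ over the branch points of $h$ lie in the branch locus of $\pi$, hence in $D$. The only fibres contained in $D$ are the four that make up $D_1+D_2$.
\end{proof}

\section{$\M$ is an irreducible and connected component}

In this section, we identify the cover found in Section 3 and deduce the theorems of the introduction.

\begin{pro}\label{converse}
If $S$ satisfies condition $(\ast)$, then $S\in M$.
\end{pro}

We first explain how the theorems follow.

\begin{proof}[Proof of Theorems \ref{main} and \ref{top}]
Propositions \ref{easy} and \ref{converse} give Theorem \ref{top}, that is,
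\[
\M=\{[S]\in\MM:\ \dim H^1(S,\ZZ/2)\geq5\}.
\]
By (B), the right-hand side is a union of connected components of $\MM$. By Lemma \ref{dim}, the left-hand side is irreducible of dimension 3. So $\M$ is a single connected component, and it is also an irreducible component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
We keep the notation of Section 3 and put $Y=X\times_{\PP^1}B$. By Proposition \ref{branch}, $Y$ is the double cover of $X$ branched along the reduced divisor $D_1+D_2$. Thus $Y$ is normal and
\[
\CC(Y)=\CC(X)\big(\sqrt{ab/c^8}\big).
\]
The map $\pi$ factors through a double cover $S'\to Y$, say $\CC(S')=\CC(Y)(\sqrt u)$. Ramification indices are multiplicative, so Proposition \ref{branch} shows that $u$ has odd order exactly along the curves of $Y$ over $D_3$.

\vspace{1ex}
\emph{Claim: modulo squares, at most four functions on $Y$ have this property.}

The ratio of two such functions is even. The generic fibre of $Y\to B$ is a smooth conic with the rational point $P_1$, so it is a projective line over $\CC(B)$. Hence an even function on $Y$ is a square times some $v\in\CC(B)^*$. The fibres of $Y\to B$ are fibres of $\gamma$ and are therefore reduced, so $v$ is even on $B$. Since $|\Pic(B)[2]|=4$, the claim follows.

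\vspace{1ex}
We now exhibit four such functions, one for each point $P_k$:
\[
u_k=\frac1{c^3}\prod_{j\neq k}l_{jk}\qquad(k=1,\dots,4).
\]
On $X$, the function $u_k$ has odd order exactly along $D_3$ and the three curves $L_{jk}$. These three curves are in the branch divisor of $Y\to X$, so $u_k$ has the required property on $Y$. For $k\neq m$, the ratio $u_k/u_m$ has odd order along some $L_{ij}$ and order zero along $Q$. So in $\CC(X)$ it is neither a square nor $ab/c^8$ times a square. Hence it is not a square in $\CC(Y)$.

By the claim, $u$ equals some $u_k$ modulo squares. Renumbering the points $P_i$ does not change the product $ab$, so we may assume that $k=4$ and $u=a/c^3$. Then $\CC(S')$ is the field \eqref{field}. Since $S'$ is normal and finite over $X$, we have $S'\cong\Sigma(\kappa,c)$. Finally, $S'$ has at most rational double points, so $(\kappa,c)$ is admissible by Lemma \ref{local}. Therefore $S\in M$.
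\end{proof}

\end{document}
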